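\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumerate}
\DeclareMathOperator{\im}{im}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\gp}[1]{\langle #1\rangle}
\newcommand{\FX}{\F_2[\![X]\!]}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{thmquoteA}{Theorem \ref{thmTwo}}
\newtheorem*{thmquoteB}{Theorem \ref{thmOdd}}
\newtheorem*{thmquoteC}{Theorem \ref{thmEnds}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\title{Finitely presented inaccessible pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We construct a finitely presented inaccessible pro-$p$ group for every prime $p$. Thus Dunwoody's accessibility theorem fails for pro-$p$ groups, which answers a question of Wilkes and of Chatzidakis and Zalesskii. For $p=2$ the example has five generators and eleven relations.
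\end{abstract}

\section{Introduction}
Behaviour which is possible for finitely generated groups is often ruled out by a finite presentation. Splittings over finite subgroups give a well-known instance. A finitely generated discrete group may have reduced splittings of this kind with arbitrarily many edges \cite{Dun93}. This cannot happen if its finite subgroups have bounded order \cite{Lin83}, and by Dunwoody's accessibility theorem \cite{Dun85} it cannot happen if the group is finitely presented.

The corresponding theory for pro-$p$ groups was begun by Wilkes \cite{Wil19}, whose definitions we use. A finite graph of pro-$p$ groups is {\em proper} if its vertex groups embed in its fundamental pro-$p$ group. It is {\em reduced} if the group of each edge which is not a loop is a proper subgroup of both adjacent vertex groups.

\begin{defn}
A pro-$p$ group $G$ is {\em accessible} if there is a bound on the number of edges of the finite, proper, reduced graphs of pro-$p$ groups which have finite edge groups and fundamental pro-$p$ group $G$.
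\end{defn}

Two of the three results above were carried over in \cite{Wil19}: Linnell's theorem holds for pro-$p$ groups, and there is a finitely generated inaccessible pro-$p$ group. Later Wilkes \cite{Wil20} and, independently, Chatzidakis and Zalesskii \cite{ChZ22} showed that a finitely generated pro-$p$ group is accessible if its module of ends is finitely generated. Both papers record as open the question of whether finitely presented pro-$p$ groups are accessible. Splittings over procyclic groups and acylindrical splittings are studied in \cite{ChZ22} and \cite{CaZ24} respectively, and the known cases of accessibility are collected in \cite[Section 3]{Zal25}. As far as we know the finitely presented case has remained open.

In this paper we answer the question in the negative for every prime. In Section \ref{secRays} we give a criterion under which an infinite ray of pro-$p$ groups can be completed to a finitely presented inaccessible group. The overall shape of the construction, a ray of groups with one further group attached at infinity, is due to Dunwoody \cite{Dun93}. The use of retractions to make sense of it for pro-$p$ groups is due to Wilkes \cite[Section 4]{Wil19}. The new ingredient is a way of lengthening the ray at no cost in relations, apart from relations which the group at infinity can absorb.

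In Section \ref{secTwo} we apply the criterion to an explicit ray of finite $2$-groups.
\begin{thmquoteA}
There is an inaccessible pro-$2$ group which has a presentation with five generators and eleven relations.
\end{thmquoteA}
Odd primes are treated in Section \ref{secOdd}, using a different ray.
\begin{thmquoteB}
For every odd prime $p$ there is a finitely presented inaccessible pro-$p$ group with three generators.
\end{thmquoteB}
In Section \ref{secEnds} we record a consequence for the module of ends.
\begin{thmquoteC}
For every prime $p$ there is a finitely presented pro-$p$ group $J$ such that $H^1(J,\F_p[\![J]\!])$ is not finitely generated as an $\F_p[\![J]\!]$-module.
\end{thmquoteC}

\section{Rays of marked pro-$p$ groups}\label{secRays}
All groups are pro-$p$, subgroups are closed and homomorphisms are continuous. Presentations and free products $\amalg$ are taken in the category of pro-$p$ groups. We write $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$. The Frattini subgroup of $G$ is $\Phi(G)$, and $\gamma_c(G)$ is the $c$th term of the lower central series.

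We abbreviate $H^i(G,\F_p)$ to $H^i(G)$ and call elements of $H^1(G)$ {\em characters}. The dimensions of $H^1(G)$ and $H^2(G)$ are the numbers of generators and relations in a minimal presentation of $G$ \cite[Sections I.4.2 and I.4.3]{Ser97}. By an {\em extension} $\widehat G\to G$ we always mean a central extension with kernel $\F_p$. These are classified by $H^2(G)$. Note that $G$ acts on $\widehat G$ by conjugation.

We need three known facts about graphs of pro-$p$ groups.
\begin{enumerate}[(F1)]
\item For an inverse system of graphs of groups over a fixed finite graph, with surjective transition maps, the fundamental group of the limit is the limit of the fundamental groups. The limit is proper if every term is proper \cite[Proposition 2.6]{Wil19}.
\item In a proper finite graph of groups, a connected subgraph may be replaced by a single vertex carrying its fundamental group. The result is proper and has the same fundamental group \cite[Proposition 2.8]{Wil19}.
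\item A proper amalgam $G=G_1\amalg_K G_2$ has an exact Mayer--Vietoris sequence \cite[Section 9.2]{RZ10}
\[\cdots\to H^{i-1}(K)\to H^i(G)\to H^i(G_1)\oplus H^i(G_2)\to H^i(K)\to\cdots.\]
In particular, if one of the maps $H^1(G_j)\to H^1(K)$ is surjective, then $H^i(G)$ embeds in $H^i(G_1)\oplus H^i(G_2)$ for $i=1,2$.
\end{enumerate}

\begin{defn}
A homomorphism $\iota\colon L\to G$ is a {\em marking} of $G$ if $\iota^*\colon H^1(G)\to H^1(L)$ is surjective. We then call $(G,\iota)$ a {\em marked group}, and set
\[\cN^i(G,\iota)=\ker\big(\iota^*\colon H^i(G)\to H^i(L)\big).\]
\end{defn}
Thus $\cN^2(G,\iota)$ consists of the classes of those extensions $\widehat G\to G$ for which $\iota$ lifts to a homomorphism $L\to\widehat G$. Informally, $\cN^1$ and $\cN^2$ count the generators and relations which must be added to $L$ to obtain $G$. Markings need not be injective, and it will be essential that a finite group can be marked by an infinite one.

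\begin{defn}
Let $(K,\iota)$ and $(K',\iota')$ be marked groups with $K$ and $K'$ finite. A {\em step} from $(K,\iota)$ to $(K',\iota')$ is a finitely generated pro-$p$ group $G$ containing $K$ and $K'$ as proper subgroups, together with a retraction $\pi\colon G\to K$, such that:
\begin{enumerate}[(S1)]
\item $\pi(\im\iota')=\im\iota$;
\item $\iota'$ is a marking of $G$, and restriction to $K$ maps $\cN^1(G,\iota')$ isomorphically onto $\cN^1(K,\iota)$;
\item restriction to $K$ maps $\cN^2(G,\iota')$ injectively into $\cN^2(K,\iota)$.
\end{enumerate}
\end{defn}
The retraction takes care of properness, by a standard wreath product argument.
\begin{lem}\label{lemRetract}
Let $K$ be a common finite subgroup of $P$ and $G$, and let $\pi\colon G\to K$ be a retraction. Then $P\amalg_K G$ is proper, and $\pi$ extends to a retraction $P\amalg_KG\to P$.
\end{lem}
\begin{proof}
The retraction is given by the universal property, and it shows that $P$ embeds. Put $N=\ker\pi$ and choose a finite quotient $\overline P$ of $P$ in which $K$ embeds. Let $I$ be the group of functions $f\colon\overline P\to N$ with $f(xk)=f(x)^k$ for all $x\in\overline P$ and $k\in K$. Then $\overline P$ acts on $I$ by left translation, and the functions supported on $K$ form a $K$-equivariant copy of $N$. So $G=N\rtimes K$ embeds in the pro-$p$ group $I\rtimes\overline P$, by a map which agrees on $K$ with $P\to\overline P$.
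\end{proof}

For the rest of this section suppose that we have finite marked groups $(K_n,\iota_n\colon L_n\to K_n)$ for $n\geq0$, and a step $G_n$ from $(K_{n-1},\iota_{n-1})$ to $(K_n,\iota_n)$ for each $n\geq1$. Put
\[P_0=K_0,\qquad P_n=P_{n-1}\amalg_{K_{n-1}}G_n,\qquad H_n=\im\iota_n.\]
By Lemma \ref{lemRetract} and induction, $P_n$ is for $n\geq 1$ the fundamental group of the proper graph of groups
\[\begin{tikzcd}
G_1\ar[dash]{r}{K_1}&G_2\ar[dash]{r}{K_2}&\cdots\ar[dash]{r}{K_{n-1}}&G_n,
\end{tikzcd}\]
and there are retractions $P_n\to P_{n-1}$. By (S1) these map $H_n$ onto $H_{n-1}$. We may therefore define
\[P=\varprojlim P_n,\qquad H_\infty=\varprojlim H_n\leq P.\]
In contrast to \cite{Dun93,Wil19}, we do not require $H_{n-1}$ to be contained in $H_n$.

\begin{prop}\label{propCohom}
Restriction $H^1(P)\to H^1(H_\infty)$ is surjective. For $i=1,2$ the kernel of $H^i(P)\to H^i(H_\infty)$ has dimension at most $\dim\cN^i(K_0,\iota_0)$.
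\end{prop}
\begin{proof}
We first show by induction that $\iota_n$ is a marking of $P_n$. Let $\chi\in H^1(L_n)$. By (S2) there is $\chi_G\in H^1(G_n)$ with $\chi_G\iota_n=\chi$. By induction there is $\chi_P\in H^1(P_{n-1})$ with $\chi_P\iota_{n-1}=\chi_G\iota_{n-1}$. The restrictions of $\chi_P$ and $\chi_G$ to $K_{n-1}$ differ by an element of $\cN^1(K_{n-1},\iota_{n-1})$. By (S2) we may add an element of $\cN^1(G_n,\iota_n)$ to $\chi_G$ so that these restrictions agree. The two characters then define a character of $P_n$ which pulls back to $\chi$.

Next let $\alpha\in\cN^i(P_n,\iota_n)$, where $i\in\{1,2\}$. Then $\alpha|_{G_n}\in\cN^i(G_n,\iota_n)$, so $\iota_{n-1}^*\alpha=0$ by (S2) or (S3). Hence restriction gives a map
\[\cN^i(P_n,\iota_n)\to\cN^i(P_{n-1},\iota_{n-1}).\]
If $\alpha$ lies in its kernel then $\alpha$ vanishes on $K_{n-1}$, and hence on $G_n$ by (S2) or (S3). Since $K_{n-1}$ is a retract of $G_n$, fact (F3) gives $\alpha=0$. Therefore $\dim\cN^i(P_n,\iota_n)\leq\dim\cN^i(K_0,\iota_0)$ for all $n$.

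The map $\iota_n^*$ factors through $H^i(H_n)$, and $H^1(H_n)\to H^1(L_n)$ is injective. So both assertions of the proposition hold with $(P_n,H_n)$ in place of $(P,H_\infty)$. Finally $H^i(P)\to H^i(H_\infty)$ is the direct limit of the maps $H^i(P_n)\to H^i(H_n)$. Direct limits are exact and preserve upper bounds on dimension, so the result follows.
\end{proof}

\begin{prop}\label{propCriterion}
Suppose that $H_\infty$ is embedded in a pro-$p$ group $A$ in such a way that $J=P\amalg_{H_\infty}A$ is proper. Then $J$ is inaccessible, and
\[\dim H^i(J)\leq\dim H^i(A)+\dim\cN^i(K_0,\iota_0)\qquad(i=1,2).\]
In particular $J$ is finitely presented if $A$ is.
\end{prop}
\begin{proof}
By Proposition \ref{propCohom} and (F3), $H^i(J)$ embeds in $H^i(P)\oplus H^i(A)$. So the kernel of $H^i(J)\to H^i(A)$ embeds in the kernel of $H^i(P)\to H^i(H_\infty)$. This gives the inequality. Its last term is finite because $K_0$ is finite.

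For inaccessibility we argue as in \cite[Section 4]{Wil19}. Fix $n\geq1$. For $m>n$ let $Q_{n,m}$ be the fundamental group of the segment with vertex groups $G_{n+1},\ldots,G_m$. By (F2) it is a subgroup of $P_m$. It contains $H_m$, and the retraction $P_{m+1}\to P_m$ maps $Q_{n,m+1}$ onto it. Thus $Q_n=\varprojlim_mQ_{n,m}$ contains both $G_{n+1}$ and $H_\infty$. Consider the graph of groups
\[\begin{tikzcd}
G_1\ar[dash]{r}{K_1}&\cdots\ar[dash]{r}{K_{n-1}}&G_n\ar[dash]{r}{K_n}&Q_n\ar[dash]{r}{H_\infty}&A.
\end{tikzcd}\]
By (F2) and (F1), the part from $G_1$ to $Q_n$ is proper with fundamental group $P$. So the whole graph has fundamental group $J$, and it is proper because $P$ and $A$ embed in $J$. Collapse the last edge using (F2). We obtain a proper graph of groups with $n$ edges and finite edge groups. It is reduced because each $K_j$ is a proper subgroup of both $G_j$ and $G_{j+1}$. As $n$ was arbitrary, $J$ is inaccessible.
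\end{proof}

\section{A finitely presented inaccessible pro-$2$ group}\label{secTwo}
\subsection{Introduction}
In this section $p=2$. Suppose that an involution $k$ commutes with an element $y$ of finite order. Adjoin a new involution $b$ and put $t=bb^k$. To obtain a finite group one would expect to need a relation bounding the order of $t$. This relation involves $k$, so the group at infinity could not absorb it.

We instead replace $y$ by $y'=yt^4$ and require $y'$ to commute with $b$. This is a relation between marked elements. It forces $t^y=t^{17}$, and since $y$ has finite order, so does $t$. The element $y'$ again has finite order, which allows the process to be repeated.

\subsection{Definition of groups}
For $m\geq2$ let
\[K(m)=\big\langle y,a,k\ \big|\ y^{2^m}=a^2=k^2=[y,a]=[y,k]=1,\ [a,k]=y^{2^{m-1}}\big\rangle.\]
This is the central product of $\Z/2^m$ with the dihedral group of order $8$, and its centre is $\gp y$. Let $V$ be a finite elementary abelian $2$-group, and set
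\[K=V\times K(m),\qquad E=V\times\gp a,\qquad L=E\times\Z_2.\]
Let $\iota\colon L\to K$ be the inclusion on $E$ and send $1\in\Z_2$ to $y$. Since $m\geq2$, the elements $y,a,k$ are independent modulo $\Phi(K(m))$, so $\iota$ is a marking. Denote this marked group by $\mathcal K(V,m)$. We shall construct a step from $\mathcal K(V,m)$ to $\mathcal K(E,m+1)$.

Put $q=2^{m+3}$ and take the dihedral group
\[N=\gp{b,t\mid b^2=t^q=1,\ t^b=t^{-1}}.\]
Write $b_x=bt^x$. Each affine bijection $x\mapsto\lambda x+\mu$ of $\Z/q$ defines an automorphism $b_x\mapsto b_{\lambda x+\mu}$ of $N$, which sends $t$ to $t^\lambda$. Let $V$ act trivially on $N$, and put
\[b_x^{\,k}=b_{1-x},\qquad b_x^{\,y}=b_{17x-8},\qquad b_x^{\,a}=b_{(1+q/2)x}.\]
The maps $k$ and $a$ are involutions which commute with $y$, and $[a,k]$ is the translation $x\mapsto x+q/2$. Moreover
\begin{equation}\label{eqPower}
y^j\colon x\mapsto17^jx-\tfrac12(17^j-1),
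\end{equation}
and $17^{2^i}-1$ is an odd multiple of $2^{i+4}$. So $y^{2^{m-1}}$ is also the translation by $q/2$, and we have defined an action of $K$. Let
\[G=N\rtimes K,\]
and let $\pi\colon G\to K$ be the projection.

Set $y'=yt^4$. Since $b_x^{\,t}=b_{x+2}$, the element $y'$ commutes with $b$. The group $E$ centralises $b$, $y$ and $t^2$, and hence also $y'$. We have $(y')^j=y^jt^{(17^j-1)/4}$, so $(y')^{2^m}=t^{q/2}$ and $y'$ has order $2^{m+1}$. Now set
\[k'=t^{q/4}(y')^{2^{m-1}}.\]
The element $t^{q/4}$ commutes with $y'$ and $E$. Hence so does $k'$, and
\[(k')^2=1,\qquad[b,k']=t^{q/2}=(y')^{2^m}.\]
There is therefore a homomorphism $E\times K(m+1)\to G$ which is the inclusion on $E$ and sends the generators $y,a,k$ of $K(m+1)$ to $y',b,k'$. Applying $\pi$ shows that $E\cap\gp{y'}=1$. So this homomorphism is injective on the centre, and hence injective.

Its image $K'$ is a copy of $\mathcal K(E,m+1)$. The marking $\iota'\colon L\times\gp b\to K'$ is the inclusion on $E\times\gp b$ and sends $1\in\Z_2$ to $y'$. Note that $\pi\iota'|_L=\iota$.

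\subsection{Cohomology}
\begin{prop}\label{propStepTwo}
The group $G$ is a step from $\mathcal K(V,m)$ to $\mathcal K(E,m+1)$.
\end{prop}
\begin{proof}
We have $\pi(K')=\pi(\im\iota')=\im\iota\neq K$. So (S1) holds and $K'\neq G$, and clearly $K\neq G$. The element $t=[b,k]$ is a commutator, so all characters of $G$ factor through $G/\gp t=K\times\gp b$. In this quotient $\iota'$ becomes $\iota\times\mathrm{id}$, and (S2) follows.

For (S3), let $\widehat G\to G$ be an extension to which $\iota'$ lifts. The lift provides an involution $\hat b$ above $b$ which is fixed by $y'$ and by $E$. Put
\[\hat t=\hat b\,\hat b^k,\qquad\hat b_x=\hat b\,\hat t^{\,x}\quad(x\in\Z),\qquad\widehat N=\gp{\hat b_0,\hat b_1}.\]
Then $\widehat N$ is a dihedral group which maps onto $N$, and $\hat b_x^{\,k}=\hat b_{1-x}$. Since $y=y't^{-4}$ and $y$ commutes with $k$,
\[\hat b_0^{\,y}=\hat b_{-8},\qquad\hat b_1^{\,y}=\hat b_0^{\,yk}=\hat b_9.\]
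So $y$ normalises $\widehat N$, and \eqref{eqPower} describes its action on the $\hat b_x$ for all integers $x$ and $j\geq0$. As $y^{2^m}=1$ in $G$, we obtain $\hat t^{\,(17^{2^m}-1)/2}=1$. The exponent is an odd multiple of $q$. Hence $\hat t^{\,q}=1$, and $\widehat N$ maps isomorphically onto $N$.

For $e\in E$ we have $\hat b_0^{\,e}=\hat b_0$ and $\hat b_1^{\,e}=\hat b_1^{\,[k,e]}$, where $[k,e]\in\gp y$. Thus $\widehat N$ is normal in $\widehat G$. The extension $\widehat G/\widehat N\to K$ is isomorphic to the restriction of $\widehat G$ to $K$, and $\widehat G$ is its pullback along $\pi$. So the class of $\widehat G$ is determined by its restriction to $K$. That restriction lies in $\cN^2(K,\iota)$, because the lift of $\iota'|_L$ projects to a lift of $\iota$ to $\widehat G/\widehat N$.
\end{proof}

Starting from $(K_0,\iota_0)=\mathcal K(1,2)$ we obtain an infinite sequence of steps, and with it the groups $P_n$, $H_n$, $P$ and $H_\infty$ of Section \ref{secRays}.

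\begin{lem}\label{lemStart}
We have $\dim\cN^1(K_0,\iota_0)=1$ and $\dim\cN^2(K_0,\iota_0)\leq3$.
\end{lem}
\begin{proof}
The first statement holds because $\im\iota_0$ has index $2$ in $K_0$. In an extension to which $\iota_0$ lifts, we may choose lifts $\hat y,\hat a,\hat k$ with $\hat a^2=[\hat y,\hat a]=1$. The element $\hat y^2$ is central, hence so is $[\hat a,\hat k]$, and
\[\hat y^4=[\hat a,\hat k]^2=[\hat a^2,\hat k]=1.\]
So the extension is determined by the three elements $\hat k^2$, $[\hat y,\hat k]$ and $[\hat a,\hat k]\hat y^{-2}$ of $\F_2$.
\end{proof}

\subsection{Properness}
By construction
\[H_n=\gp{y_n}\times\gp{a_0}\times\cdots\times\gp{a_n}\cong\Z/2^{n+2}\times\F_2^{\,n+1}.\]
The map $H_{n+1}\to H_n$ sends $y_{n+1}$ to $y_n$, kills $a_{n+1}$ and fixes the other $a_i$. Identifying $a_i$ with $X^i$, we have $H_\infty=\Z_2\times\FX$. We embed this in
\[A=\Z_2\times A_0,\qquad A_0=\FX\rtimes\Z_2^2,\]
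where the generators $s$ and $f$ of $\Z_2^2$ act as multiplication by $1+X$ and $1+X+X^2$.

To see that $P\amalg_{H_\infty}A$ is proper we use Higman's theorem \cite{Hig64}. It states that if two finite $p$-groups with a common subgroup $H$ have chief series which induce the same series on $H$, up to repetitions, then they have embeddings in a finite $p$-group which agree on $H$.

\begin{lem}\label{lemProperTwo}
The amalgam $P\amalg_{H_\infty}A$ is proper.
\end{lem}
\begin{proof}
Put $U_{-1}=H_\infty$, and for $n\geq0$ put
\[U_n=H_\infty\cap\ker(P\to P_n)=2^{n+2}\Z_2\times X^{n+1}\FX.\]
Then $[U_{n-1},A]\leq U_n$. So every subgroup lying between $U_n$ and $U_{n-1}$ is normal in $A$.

Take non-trivial elements $g\in P$ and $g'\in A$, and choose $n$ so that they survive in $P_n$ and $A/U_n$. Choose a finite quotient $\overline A$ of $A/U_n$ in which $g'$ survives and $H_n=H_\infty/U_n$ embeds. For each $i\leq n$ choose a finite quotient of $P_i$ in which $H_i$ embeds. Let $\overline P$ be a finite quotient of $P_n$ in which $g$ survives, and through which the maps from $P_n$ to these $n+1$ finite groups factor.

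Now $H_n$ embeds in $\overline P$. The images in $\overline P$ of the groups $\ker(P\to P_i)$ form a chain of normal subgroups, which meet $H_n$ in the groups $U_i/U_n$. Refine this chain to a chief series of $\overline P$. The induced series on $H_n$ has factors of order at most $2$ and refines the series $(U_i/U_n)$. Its terms are therefore normal in $\overline A$, and it extends to a chief series of $\overline A$. Higman's theorem gives a map from $P\amalg_{H_\infty}A$ to a finite $2$-group which kills neither $g$ nor $g'$.
\end{proof}

\subsection{Conclusion}
It remains to present $A$. The argument is the one introduced by Baumslag \cite{Bau72}.
\begin{lem}
The group $A_0$ has the pro-$2$ presentation
\[\big\langle a,s,f\ \big|\ a^2=[s,f]=[a,a^s]=[a,a^{s^2}]=1,\ a^f=a\,a^sa^{s^2}\big\rangle.\]
\end{lem}
\begin{proof}
Let $\Gamma$ be the group so presented. It maps onto $A_0$, with $a\mapsto1\in\FX$. Write $c_i=a^{s^i}$, so that $c_i^f=c_ic_{i+1}c_{i+2}$. Suppose that $c_i$ and $c_j$ commute whenever $|i-j|\leq d$, where $d\geq 2$; the relations give this for $d=2$. Conjugating $[c_0,c_{d-1}]=1$ by $f$ gives $[c_0c_1c_2,c_{d-1}c_dc_{d+1}]=1$, which reduces to $[c_0,c_{d+1}]=1$. By induction all the $c_i$ commute.

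The closed subgroup $M$ which they generate is thus elementary abelian. It is normalised by $s$, and $M^f\leq M$, which in a profinite group implies $M^f=M$. Now $M$ is a cyclic $\FX$-module, with $1+X$ acting as $s$, and $\Gamma/M$ is a quotient of $\Z_2^2$. Hence $\Gamma\to A_0$ is an isomorphism.
\end{proof}

So $A=\Z_2\times A_0$ has a presentation with four generators and eight relations. By Proposition \ref{propCriterion} and Lemmas \ref{lemStart} and \ref{lemProperTwo}, the group $J=P\amalg_{H_\infty}A$ is inaccessible, with $\dim H^1(J)\leq5$ and $\dim H^2(J)\leq11$. This proves our first theorem.

\begin{theorem}\label{thmTwo}
There is an inaccessible pro-$2$ group which has a presentation with five generators and eleven relations.
\end{theorem}

\section{Odd primes}\label{secOdd}
\subsection{Introduction}
From now on $p$ is odd, and the notation of Section \ref{secTwo} is no longer in use. That section relied on the solubility of $\F_2\amalg\F_2$, so a different source of steps is needed.

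Our markings will involve a free product $T=T_0\amalg T_1\amalg T_2$ whose factors have overlapping images. Conjugating the image of $T_i$ by an element $u_i$ has no effect on cohomology. However, if $u_0=1$ and the overlap is required to persist, then $u_1$ and $u_2$ must centralise it. With a large overlap and a suitable choice of the $u_i$, this yields enough relations to produce the next edge group.

This uses up the copy of $T$, which becomes finite in the next marking. We therefore keep a second copy in reserve, and double it at each step by the diagonal map $T\to T\times T$.

The following observation will be used twice.
\begin{lem}\label{lemFrattini}
Let $\widehat G\to G$ be an extension and let $H\leq G$. Then $\Phi(C_G(H))$ acts trivially on the preimage of $H$ in $\widehat G$.
\end{lem}
\begin{proof}
For $\hat h$ in this preimage, $g\mapsto\hat h^{-1}\hat h^g$ is a character of $C_G(H)$.
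\end{proof}

\subsection{The marked groups}
Let $S=\F_p\amalg\F_p$, and let $T=T_0\amalg T_1\amalg T_2$ be the free product of three copies of $S$. Thus $T$ is a free product of six groups of order $p$. We call their generators, and the images of these in any quotient of $T$, {\em standard generators}. The nilpotent quotients of $T$ are finite. For $c\geq2$ define integers $m(c)$ and $w(c)$ by
\[p^{m(c)}=|T/\gamma_{c+1}(T)|,\qquad w(c)=8m(c)+91.\]

\begin{lem}\label{lemOverlap}
For each $c\geq2$ there is a surjection $\tau_c\colon T\to C_c$ onto a finite $p$-group such that $\ker\tau_c\leq\gamma_c(T)$, and such that $\tau_c(T_0)\cap\tau_c(T_1)\cap\tau_c(T_2)$ contains an elementary abelian group of rank $2w(c)$ which is central in $C_c$.
\end{lem}
\begin{proof}
The groups $\gamma_\nu(S)/\gamma_{\nu+1}(S)$ are elementary abelian, since this holds for $\nu=1$. We claim that their ranks are unbounded. Send the generators of $S$ to the units $1+x$ and $1+y$ of $\F_p\langle\!\langle x,y\rangle\!\rangle/(x^p,y^p)$. Taking terms of degree $\nu$ maps $\gamma_\nu(S)/\gamma_{\nu+1}(S)$ onto the span of the Lie monomials of degree $\nu$ in $x$ and $y$. The Lie elements $[x,y]$ and $[x,[x,y]]$ have lexicographically leading monomials $xy$ and $x^2y$. Since $p\geq3$, distinct words in $xy$ and $x^2y$ are distinct non-zero monomials. So these two Lie elements freely generate a free associative algebra, and hence a free Lie algebra. The claim follows.

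Choose $\nu\geq c$ such that $\gamma_\nu(S)/\gamma_{\nu+1}(S)$ has a subgroup $E$ of rank $2w(c)$. Form the central product of three copies of $S/\gamma_{\nu+1}(S)$ in which the three copies of $E$ are identified. Map $T$ to it by sending $T_i$ onto the $i$th copy. Let $C_c$ be the image of $T$ in the direct product of this group with $T/\gamma_c(T)$. For each $i$, the image of $\gamma_\nu(T_i)$ contains the central subgroup $E\times1$.
\end{proof}

Fix such a map $\tau_c$ for every $c$.
\begin{defn}
A marked group $(K,\iota\colon L\to K)$ has {\em type $c$} if it has the form
\[K=D_0\times C_c\times\gp k,\qquad L=(F\times T)\times T,\qquad\iota=\delta\times\tau_c.\]
Here $k$ has order $p$, $F$ is a finite $p$-group, and $\delta\colon F\times T\to D_0$ is a surjection which kills $1\times\gamma_c(T)$.
\end{defn}
Such a group $K$ is finite. Taking $F=1$ and $D_0=T/\gamma_2(T)$ gives a marked group of type $2$: the map $\iota$ is a marking because $\ker\iota\leq\gamma_2(L)$ and $\im\iota$ is a direct factor of $K$.

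We now fix a marked group $(K,\iota)$ of type $c$ and construct a step to a marked group of type $c+1$. Write $m=m(c)$, $w=w(c)$, $C=C_c$, $\tau=\tau_c$ and $H=D_0\times C$. Write the central subgroup given by Lemma \ref{lemOverlap} as $E=E_1\times E_2$, where each $E_i$ has rank $w$.

\subsection{Definition of the vertex group}
We begin with some auxiliary finite $p$-groups.

\paragraph{The group $D$.} Define $\Delta\colon F\times T\to F\times T\times T$ by $\Delta(f,t)=(f,t,t)$. Let $D$ be the quotient of $F\times T\times T$ by the normal closure of $\Delta(\ker\delta)$. Then $\Delta$ embeds $D_0$ in $D$, and $(f,t,t')\mapsto\delta(f,t)$ induces a retraction $D\to D_0$.

For $x\in\gamma_c(T)$ the element $(1,x,x)$ dies in $D$. Taking commutators with $(1,t,1)$ and $(1,1,t)$ shows that
\begin{equation}\label{eqClass}
1\times\gamma_{c+1}(T)\times\gamma_{c+1}(T)\ \text{ dies in }D.
\end{equation}
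In particular $[D:D_0]\leq p^m$. Since $D$ is a finite $p$-group, there is a chain
\[D_0\leq D_1\leq\cdots\leq D_m=D,\qquad D_j=\gp{D_{j-1},d_j},\]
in which $d_j$ normalises $D_{j-1}$. Repetitions are allowed.

\paragraph{The groups $B$, $R$ and $Y$.} Let $B=C_{c+1}\wr\gp s$, where $s$ has order $p$. It is generated by $s$ and the standard generators of one coordinate. Call this set of seven elements $\mathcal B$. Let $\xi\colon T\to B$ be $\tau_{c+1}$ followed by the diagonal embedding. Then $\gp{\xi(T),s}=\xi(T)\times\gp s$.

Let $V$ be an $\F_p$-vector space with basis $e_0,\ldots,e_m$. For $1\leq j\leq m$ let $z_j$ be the transvection which sends $e_{j-1}$ to $e_{j-1}+e_j$ and fixes the other basis vectors. The $z_j$ have order $p$ and generate a $p$-group $Z$. Using the affine action of $V\rtimes Z$ on $V$, form the wreath product
\[Y=B^V\rtimes(V\rtimes Z).\]
Identify $B$ with the coordinate at $0\in V$, and put $R=B\times Z\leq Y$. Since $e_m$ is a non-zero vector fixed by $Z$, the following hold in $Y$:
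\begin{equation}\label{eqY}
[e_{j-1},z_j]=e_j,\qquad[B^{e_m},R]=1,\qquad B^{e_m}\cap R=1.
\end{equation}

\paragraph{The groups $W$, $M$ and $\Omega$.} Form the regular wreath product $Y\wr C=Y^C\rtimes C$, where $f^\beta(x)=f(x\beta^{-1})$ for $f\in Y^C$ and $\beta,x\in C$. Identify $Y$ with the group of constant functions, which commutes with $C$. For $i=1,2$ let $W_i$ be the group of functions $C\to R$ which are constant on cosets of $E_i$. Put
\[W=\gp{W_1,W_2}\rtimes C,\qquad M=D\times W,\qquad\Omega=D\times(Y\wr C).\]
Then $R\leq W_1\cap W_2$ and $M\leq\Omega$. The group $W_i\rtimes C$ centralises $E_i$. It is generated by $C$ together with a set $\mathcal F_i\subseteq W_i$ of size $m+7$, namely the functions supported on $E_i$ whose value there is one of the $z_j$ or an element of $\mathcal B$.

Both $K$ and $M$ contain a copy of $H=D_0\times C$. For $h\in H\leq K$ we write $\bar h$ for the corresponding element of $M$.

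\paragraph{The words $u_1$ and $u_2$.} In the free product $K\amalg M$ define
\[k_0=k,\qquad k_j=[k_{j-1},z_j]\quad(1\leq j\leq m).\]
Fix $i\in\{1,2\}$, and consider the following pairs in $(K\amalg M)\times R$:
\begin{enumerate}[(a)]
\item $(k_{j-1}d_jk_{j-1}^{-1}d_j^{-1},\ z_j)$ for $1\leq j\leq m$;
\item $(k_m\bar xk_m^{-1}\bar x^{-1},\ b)$ for $x$ a standard generator of $C$ and $b\in\mathcal B$;
\item $(k_mfk_m^{-1},\ b)$ for $f\in\mathcal F_i$ and $b\in\mathcal B$.
\end{enumerate}
There are $m+42+7(m+7)=w$ pairs. List them as $(g_l,r_l)$ for $1\leq l\leq w$, and note that $r_l^p=1$. Our aim is to make $g_l$ commute with $r_l$.

Let $\beta_1,\ldots,\beta_w$ be a basis of $E_i$. There are functions $q_l\in W_{3-i}$, with values in $\gp{r_l}$, such that
\begin{equation}\label{eqQ}
q_l^{\beta_l}=r_lq_l,\qquad q_l^{\beta_{l'}}=q_l\quad(l'\neq l).
\end{equation}
Indeed, let $\chi_l$ be the character of $E$ which takes the value $1$ on $\beta_l$ and kills $E_{3-i}$ and the other $\beta_{l'}$. Then put $q_l(x\beta)=r_l^{-\chi_l(\beta)}$ for $\beta\in E$ and $x$ in a fixed transversal of $E$ in $C$. (Writing elements as commutators in a wreath product in this way is a device of B.~H.~Neumann and H.~Neumann \cite{NN59}.) Define
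\[u_i=[g_1,q_1][g_2,q_2]\cdots[g_w,q_w]\in K\amalg M.\]
The elements $g_l,r_l,\beta_l,q_l$ depend on $i$, although the notation does not show this.

\paragraph{The group $G$.} Put $u_0=1$. Let $G$ be the quotient of $K\amalg M$ by the relations
\begin{equation}\label{eqG}
h=\bar h\quad(h\in D_0),\qquad\qquad h=\bar h^{u_i}\quad(h\in\tau(T_i),\ i=0,1,2).
\end{equation}

\subsection{The next edge group}
We first check that $G$ does not collapse. The identity of $K$ and the natural retraction $D\times W\to D_0\times C$ define a map $K\amalg M\to K$. It kills every $q_l$, and hence $u_1$ and $u_2$. So it induces a retraction $\pi\colon G\to K$.

Next define $\omega\colon K\amalg M\to\Omega$ to be the inclusion on $M$, to send $h\in H$ to $\bar h$, and to send $k$ to the constant function $e_0$. By \eqref{eqY}, $\omega(k_j)=e_j$. Constant functions commute with $D\times C$, so $\omega(g_l)=1$ for pairs of type (a) or (b). For a pair of type (c), the function $\omega(g_l)$ has values in $e_mRe_m^{-1}$ and $q_l$ has values in $B$. These commute by \eqref{eqY}. Thus $\omega(u_1)=\omega(u_2)=1$, and $\omega$ induces a map $G\to\Omega$. In particular both $K$ and $M$ embed in $G$.

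\begin{lem}\label{lemKey}
The following hold in $G$.
\begin{enumerate}[(i)]
\item The subgroup $U=B^{k_m}$ centralises $M$, and $U\cap M=1$.
\item The elements $u_1$ and $u_2$ lie in $\Phi(C_G(D_0))$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $E\leq\tau(T_0)$, the relations \eqref{eqG} identify the two copies of $D_0\times E$. This subgroup is centralised by $k$ and by the $z_j$, and hence by all the $k_j$.

Fix $i\in\{1,2\}$. The group $E_i$ also commutes with $D$ and with $W_i\rtimes C$, so it commutes with every $g_l$. As $\beta_l\in\tau(T_0)\cap\tau(T_i)$, the relations \eqref{eqG} show that $\beta_l$ commutes with $u_i$. On the other hand, by \eqref{eqQ}, conjugation by $\beta_l$ fixes all the factors of $u_i$ except the $l$th, which it sends to $[g_l,r_lq_l]$. Hence $[g_l,r_lq_l]=[g_l,q_l]$, that is,
\begin{equation}\label{eqComm}
[g_l,r_l]=1\qquad(1\leq l\leq w).
\end{equation}

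We claim that $k_j$ centralises $D_j$. This is true for $j=0$. Suppose that $k_{j-1}$ centralises $D_{j-1}$. Then so does $k_j$, because $z_j$ centralises $D$. By \eqref{eqComm} for pairs of type (a), $z_j$ commutes with $k_{j-1}d_jk_{j-1}^{-1}$. Equivalently, $z_j^{k_{j-1}}$ commutes with $d_j$. So $k_j=(z_j^{k_{j-1}})^{-1}z_j$ commutes with $d_j$, proving the claim.

In particular $k_m$ centralises $D$. So does $B$, and therefore so does $U$. By \eqref{eqComm} for pairs of types (b) and (c), and since $B$ commutes with each $\bar x$, the group $B$ commutes with all the elements $k_m\bar xk_m^{-1}$ and $k_mfk_m^{-1}$. Thus $U$ centralises $W_i\rtimes C$. This holds for both values of $i$, so $U$ centralises $M$. The group $\omega(U)$ consists of constant functions with values in $B^{e_m}$, so it meets $M\leq D\times(R\wr C)$ trivially by \eqref{eqY}. As $\omega$ is injective on $M$, this proves (i).

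Every $q_l$ centralises $D_0$, and so does every $g_l$ of type (b) or (c). An element $g_l$ of type (a) centralises $D_{j-1}\geq D_0$, because $k_{j-1}$ centralises $D_{j-1}$ and $d_j$ normalises it. So $u_i$ is a product of commutators of elements of $C_G(D_0)$, proving (ii).
\end{proof}

Thus $G$ contains the finite group $M\times U$. Put
\[F'=F\times W,\qquad L'=(F'\times T)\times T,\]
and let $\mu\colon L'\to D\times W=M$ be the natural surjection. Define $\zeta\colon L'\to U$ and $\iota'\colon L'\to M\times U$ by
\[\zeta(f',t_1,t_2)=\xi(t_2)^{k_m},\qquad\iota'(x)=\mu(x)\zeta(x).\]
Let
\[D_0'=\iota'(F'\times T\times1),\qquad C'=\iota'(1\times1\times T),\qquad k'=s^{k_m}.\]
These commute with one another, and $D_0'\leq M$. By \eqref{eqClass} the map $F'\times T\to D_0'$ kills $\gamma_{c+1}(T)$. On the last factor $T$ we have
\[\ker\zeta=\ker\tau_{c+1}\leq\gamma_{c+1}(T)\leq\ker\mu.\]
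So the projection to $U$ is injective on $C'$, and $T\to C'$ may be identified with $\tau_{c+1}$. The same projection shows that the product
\[K'=D_0'\times C'\times\gp{k'}\]
is direct. Hence $(K',\iota')$ has type $c+1$, provided that $\iota'$ is a marking. This will follow from (S2) below.

\subsection{Cohomology}
Define $\theta\colon L\to L'$ by $\theta(f,t_1,t_2)=\big((f,\tau(t_2)),t_1,t_1\big)$. From the definition of $D$ we have
\begin{equation}\label{eqTheta}
\mu\theta(x)=\overline{\iota(x)}\ \text{ for }x\in L,\qquad\ker\mu\text{ is the normal closure of }\theta(\ker\delta\times1).
\end{equation}
Also, if $t$ is a standard generator of the last factor of $L'$, then
\begin{equation}\label{eqZeta}
\zeta(t)=x_0x_1\cdots x_{p-1},
\end{equation}
where the $x_j$ are commuting elements of order $p$ which are conjugate in $U$. So every character of $U$ kills $\zeta(t)$, and $\im\zeta\leq\Phi(U)$.

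\begin{prop}\label{propStepOdd}
The group $G$ is a step from $(K,\iota)$ to $(K',\iota')$.
\end{prop}
\begin{proof}
The retraction $\pi$ kills $U$ and maps $M$ onto $H$. So $\pi(K')=\pi(\im\iota')=H$. This gives (S1) and shows that $K'\neq G$. Since $U\neq1$ we also have $K\neq G$.

We turn to (S2). As $\im\zeta\leq\Phi(G)$, the maps $\iota'$ and $\mu$ have the same effect on $H^1(G)$. By \eqref{eqG}, a character of $G$ is a pair $(\chi_K,\chi_M)$ of characters of $K$ and $M$ with $\chi_K(h)=\chi_M(\bar h)$ for all $h\in H$. It lies in the kernel of $(\iota')^*$ exactly when $\chi_M=0$. Restriction therefore identifies this kernel with $\cN^1(K,\iota)$. Now let $\chi\in H^1(L')$. Since $\iota$ is a marking, $\chi\theta=\chi_K\iota$ for some $\chi_K$. By \eqref{eqTheta} it follows that $\chi=\chi_M\mu$ for some $\chi_M$, and that $(\chi_K,\chi_M)$ is a character of $G$. So $\iota'$ is a marking of $G$, and hence of $K'$.

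For (S3), let $\widehat G\to G$ be an extension and let $\hat\iota'\colon L'\to\widehat G$ be a lift of $\iota'$. We lift $\zeta$, $\mu$ and $\iota$ in turn.

Choose conjugate lifts $\hat x_j$ of the elements in \eqref{eqZeta}. Their commutators lie in the central subgroup $\F_p$, and their $p$th powers are all the same element of that subgroup. Since $p$ is odd,
\[(\hat x_0\cdots\hat x_{p-1})^p=\hat x_0^{\,p}\cdots\hat x_{p-1}^{\,p}=1.\]
As $T$ is a free product of groups of order $p$, it follows that $\zeta$ lifts to a homomorphism $\hat\zeta\colon L'\to\widehat G$.

We have $\im\zeta\leq\Phi(U)\leq\Phi(C_G(M))$. By Lemma \ref{lemFrattini}, $\im\hat\zeta$ commutes with the preimage of $M$. The elements $\hat\mu(x)=\hat\iota'(x)\hat\zeta(x)^{-1}$ lie in that preimage. So $\hat\mu$ is a homomorphism, and it lifts $\mu$.

Now define $\hat\iota$ on $L=(F\times T)\times(T_0\amalg T_1\amalg T_2)$ by
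\[\hat\iota(x)=\hat\mu\theta(x)\quad(x\in F\times T),\qquad\hat\iota(x)=(\hat\mu\theta(x))^{u_i}\quad(x\in T_i).\]
The group $\hat\mu\theta(F\times T)$ commutes with each $\hat\mu\theta(T_i)$. It lies above $D_0$, so it is fixed pointwise by $u_i$, by Lemmas \ref{lemFrattini} and \ref{lemKey}(ii). Hence it commutes with each $\hat\iota(T_i)$, and $\hat\iota$ is a well-defined homomorphism. By \eqref{eqG} and \eqref{eqTheta} it lifts $\iota$. So restriction maps $\cN^2(G,\iota')$ into $\cN^2(K,\iota)$.

Finally suppose that $\widehat G$ splits over $K$, with section $\sigma_K\colon K\to\widehat G$. The lifts $\sigma_K\iota$ and $\hat\iota$ of $\iota$ differ by a character of $L$. Since $\iota$ is a marking, we may multiply $\sigma_K$ by a character of $K$ to arrange that $\sigma_K\iota=\hat\iota$. Then $\hat\mu\theta$ kills $\ker\delta\times1$. By \eqref{eqTheta}, $\hat\mu=\sigma_M\mu$ for a section $\sigma_M\colon M\to\widehat G$. The equation $\sigma_K\iota=\hat\iota$ now reads
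\[\sigma_K(h)=\sigma_M(\bar h)\quad(h\in D_0),\qquad\sigma_K(h)=\sigma_M(\bar h)^{u_i}\quad(h\in\tau(T_i)).\]
The map $K\amalg M\to\widehat G$ defined by $\sigma_K$ and $\sigma_M$ sends the word $u_i$ to some lift of $u_i\in G$, and all lifts induce the same conjugation. So this map respects the relations \eqref{eqG}, and gives a section $G\to\widehat G$. Thus restriction is injective on $\cN^2(G,\iota')$.
\end{proof}

\subsection{Conclusion}
Starting from a marked group $(K_0,\iota_0)$ of type $2$, Proposition \ref{propStepOdd} gives an infinite sequence of steps. Let $P$ and $H_\infty$ be the resulting groups from Section \ref{secRays}. For $A$ we take the Nottingham group, that is, the group of power series $X+a_2X^2+a_3X^3+\cdots$ over $\F_p$ under substitution. For odd $p$ this is a pro-$p$ group on two generators. We use two theorems about it.
\begin{itemize}
\item Every countably based pro-$p$ group embeds in $A$ as a closed subgroup (Camina \cite{Cam97}).
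\item For $p>2$, the group $A$ is finitely presented as a pro-$p$ group (Ershov \cite{Ers05}).
\end{itemize}
The group $P$ is the inverse limit of a sequence of finitely generated pro-$p$ groups, so it is countably based. Choose an embedding $P\to A$, and use its restriction to $H_\infty$ to form $J=P\amalg_{H_\infty}A$. This embedding and the identity of $A$ define a map $J\to A$ which is injective on both factors, so the amalgam is proper.

Since $\im\iota_0$ has index $p$ in $K_0$, we have $\dim\cN^1(K_0,\iota_0)=1$. Proposition \ref{propCriterion} now gives our second theorem.

\begin{theorem}\label{thmOdd}
For every odd prime $p$ there is a finitely presented inaccessible pro-$p$ group with three generators.
\end{theorem}

\section{The module of ends}\label{secEnds}
The {\em module of ends} of a finitely generated pro-$p$ group $G$ is the right $\F_p[\![G]\!]$-module $H^1(G,\F_p[\![G]\!])$. If it is finitely generated then $G$ is accessible, by \cite[Theorem 3.8]{Wil20} or \cite{ChZ22}. For a finitely presented discrete group the analogous module $H^1(G,\F_2G)$ is always finitely generated, as a consequence of accessibility (see \cite[Section 3]{Wil20}). Theorems \ref{thmTwo} and \ref{thmOdd} show that this too fails for pro-$p$ groups.

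\begin{theorem}\label{thmEnds}
For every prime $p$ there is a finitely presented pro-$p$ group $J$ such that $H^1(J,\F_p[\![J]\!])$ is not finitely generated as an $\F_p[\![J]\!]$-module.
\end{theorem}

\begin{rmk}
Our arguments control cohomology only in degrees one and two. They do not decide whether an inaccessible pro-$p$ group can have type $\mathrm{FP}_n$ for $n\geq3$.
\end{rmk}

\begin{thebibliography}{Cam97}
\bibitem[Bau72]{Bau72} G.~Baumslag. A finitely presented metabelian group with a free abelian derived group of infinite rank. {\em Proc. Amer. Math. Soc.} 35 (1972), 61--62.
\bibitem[Cam97]{Cam97} R.~Camina. Subgroups of the Nottingham group. {\em J. Algebra} 196 (1997), 101--113.
\bibitem[CaZ24]{CaZ24} I.~Castellano and P.~Zalesskii. A pro-$p$ version of Sela's accessibility and Poincar\'e duality pro-$p$ groups. {\em Groups Geom. Dyn.} 18 (2024), 1349--1368.
\bibitem[ChZ22]{ChZ22} Z.~Chatzidakis and P.~Zalesskii. Pro-$p$ groups acting on trees with finitely many maximal vertex stabilizers up to conjugation. {\em Israel J. Math.} 247 (2022), 593--634. arXiv:2007.06867.
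\bibitem[Dun85]{Dun85} M.~J. Dunwoody. The accessibility of finitely presented groups. {\em Invent. Math.} 81 (1985), 449--457.
\bibitem[Dun93]{Dun93} M.~J. Dunwoody. An inaccessible group. In {\em Geometric Group Theory, Vol.~1}, London Math. Soc. Lecture Note Ser. 181, 75--78. Cambridge University Press, 1993.
\bibitem[Ers05]{Ers05} M.~Ershov. The Nottingham group is finitely presented. {\em J. London Math. Soc. (2)} 71 (2005), 362--378.
\bibitem[Hig64]{Hig64} G.~Higman. Amalgams of $p$-groups. {\em J. Algebra} 1 (1964), 301--305.
\bibitem[Lin83]{Lin83} P.~A. Linnell. On accessibility of groups. {\em J. Pure Appl. Algebra} 30 (1983), 39--46.
\bibitem[NN59]{NN59} B.~H. Neumann and H.~Neumann. Embedding theorems for groups. {\em J. London Math. Soc.} 34 (1959), 465--479.
\bibitem[RZ10]{RZ10} L.~Ribes and P.~Zalesskii. {\em Profinite Groups}. Second edition, Springer, 2010.
\bibitem[Ser97]{Ser97} J.-P. Serre. {\em Galois Cohomology}. Springer, 1997.
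\bibitem[Wil19]{Wil19} G.~Wilkes. On accessibility for pro-$p$ groups. {\em J. Algebra} 525 (2019), 1--18. arXiv:1811.02329.
\bibitem[Wil20]{Wil20} G.~Wilkes. A sufficient condition for accessibility of pro-$p$ groups. arXiv:2007.07681, 2020.
\bibitem[Zal25]{Zal25} P.~Zalesskii. JSJ decompositions of pro-$p$ groups. arXiv:2511.22626, 2025.
\end{thebibliography}
\end{document}
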